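\documentclass[12pt]{article}
\title{Brownian beads and half-plane capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\ev}{\mathbf E}
\newcommand{\pr}{\mathbf P}
\newcommand{\W}{\mathbf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\hcap}{\operatorname{cap}}

\begin{document}
\maketitle

\begin{abstract}\noindent
We give a short proof of Vir\'ag's theorem that the pieces of the
half-plane Brownian excursion between its cutpoints form a Poisson
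point process, and that their capacities add up to a stable
subordinator of index $1/2$. Renewal at cutpoints is reduced to the
ordinary Markov property at a fixed time. One second moment estimate
then shows both that cutpoints exist and that the index is $1/2$.
No intersection exponent and no SLE process is used.
\end{abstract}

\section{Introduction}

Results about cutpoints of planar Brownian motion usually rest on
intersection exponents or on SLE. The aim of this paper is to show
that the bead decomposition of \citet{virag} needs neither.

Let $B=X+iY$ be the {\bf half-plane excursion}: $X$ is a Brownian
motion, $Y$ is an independent 3-dimensional Bessel process, and both
start at $0$. Its set of {\bf cuttimes} is
$$
G=\{t\ge 0\,:\,B[0,t)\cap B(t,\infty)=\emptyset\},
$$
and a {\bf bead} is the part of the path between two consecutive
cuttimes. Let $H_t$ be the unbounded component of
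$\HH\setminus B[0,t]$. For $t\in G$, the {\bf conformal shift} $f_t$
maps $H_t$ conformally onto $\HH$, sends $B_t$ to $0$, and satisfies
$f_t(z)\sim z$ at infinity. For a conformal map $f$, the
{\bf $f$-transform} of a path $\pi$ is $f\circ\pi$ run with the clock
$\int|f'(\pi_r)|^2dr$. If a bead starts at time $t$, we call its
$f_t$-transform a {\bf shifted bead}.

The following three theorems are due to \citet{virag}. The first is
the analogue of It\^o's decomposition of linear Brownian motion at
its zeros.

\begin{theorem}\label{ppp}
There is a continuous nondecreasing process $L$, whose points of
increase are exactly the cuttimes and which takes different values on
different beads, with the following property. If $\beta_\lambda$
denotes the shifted bead at which $L=\lambda$ (if there is one), then
$(\beta_\lambda,\,\lambda\ge0)$ is a Poisson point process.
\end{theorem}

Let $\tau_\lambda=\inf\{t:L(t)>\lambda\}$, and let $a(t)$ be the
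half-plane capacity of $B[0,t]$.

\begin{theorem}\label{stable}
The process $(a(\tau_\lambda),\,\lambda\ge0)$ is a $1/2$-stable
subordinator.
\end{theorem}

\begin{theorem}\label{exponent}
As $t\to\infty$, $\ \pr(G\cap(1,t)=\emptyset)=t^{-1/2+o(1)}$.
\end{theorem}

The original proof has two long parts. The first describes the future
of the path given its past and all cuttimes so far. This future is
conditioned to avoid one set and to hit another, and passing to
stopping times takes several convergence lemmas for such processes.
This part uses the lifetime bound of \citet{cm}, Makarov's theorem,
and the dimension bound of \citet{lawler96}. The second part finds
the index. It studies the expected local time in small disks, and
uses a separation estimate \citep{lswsharp} and the intersection
exponent $\xi(1,2)=2$ \citep{lawler95}. The existence of cuttimes is
taken from \citet{burdzy}. Later, \citet{dubedat} constructed a bead
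decomposition of SLE$(\kappa,\kappa-4,\kappa-4)$. For $\kappa=6$ this
describes the filled excursion, by the theory of restriction measures
\citep{lswrest}.

Our proof uses none of these results. In place of the first part, we
observe that the event that a given stopping cuttime has already
occurred asks the future only to \emph{avoid} a set. So conditioning
to hit is never needed. (We do not reprove Vir\'ag's description of
the future from the middle of a bead, as the theorems do not require
it.) In place of both the second part and Burdzy's theorem, we prove
the following estimate for the set $R=a(G)$.

\begin{proposition}\label{window}
There is $c>0$ so that for all integers $m\ge1$
$$
c/\sqrt m\ \le\ \pr(R\cap[m,m+1]\ne\emptyset)\ \le\ 4/\sqrt m.
$$
\end{proposition}

The reason for the square root is simple. Map away the path up to
capacity $m$, and continue to capacity $m+1$. The tip now has height
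of order $1$ in the image, and of order $\sqrt m$ in the original
picture. The chance of never returning to the removed part is exactly
the ratio of these two heights.

We keep from \citet{virag} the cuttime filtration, the idea of
treating $R$ as a regenerative set, and the short deduction of
Theorem \ref{exponent} from Theorem \ref{stable}. Second moment
arguments were applied to Brownian cuttimes by \citet{lawler96}, and
to cuttimes of SLE, in the capacity parameterization, by
\citet{beffara}. \citet{adc} used them in a related decomposition at
bridge points. What we add is a direct way to get the one-point and
two-point bounds for the Brownian path.

Section \ref{s.prelim} collects the facts we need about the excursion
and about capacity. Section \ref{s.filtration} proves renewal at
cuttimes, and Section \ref{s.window} proves Proposition \ref{window}.
Theorems \ref{ppp} and \ref{stable} follow in Section \ref{s.local}.
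Section \ref{s.lifetime} adds that shifted beads have finite
lifetime, and Section \ref{s.exponent} proves Theorem \ref{exponent}.

\section{Properties of the excursion and of capacity}\label{s.prelim}

Let $\pr_z,\ev_z$ refer to the excursion started at
$z\in\overline\HH$, so that $\pr=\pr_0$. Since $Y$ is the norm of a
3-dimensional Brownian motion, $\pr_z$ is weakly continuous in $z$
for the topology of locally uniform convergence. Let $\W_z$ denote
probability and expectation when $B$ is instead an ordinary planar
Brownian motion from $z$, and let $\zeta$ be the hitting time of
$\RR$. Write $(\FF_t)$ for the right-continuous filtration of $B$.
The excursion is an $h$-transform: if $z\in\HH$, $T$ is a stopping
time and $F\ge0$ is $\FF_T$-measurable, then
\begin{equation}\label{htr}
\ev_z[F/Y_T;\,T<\infty]=\W_z[F;\,T<\zeta]\,/\,\Im z .
\end{equation}

Call a bounded set $A\subset\overline\HH$ an {\bf obstacle} if
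$A\cup\RR$ is closed and connected. Let $H_A$ be the unbounded
component of $\HH\setminus A$. There is a unique conformal map $g_A$
of $H_A$ onto $\HH$ with an expansion
$$
g_A(z)=z+\hcap(A)/z+O(|z|^{-2})
$$
at infinity, and this defines the {\bf half-plane capacity}
$\hcap(A)$. Put $u_A=\Im g_A$ on $H_A$ and $u_A=0$ elsewhere. We
write $g_A(A')$ for $g_A(A'\cap H_A)$.

The following facts are standard; see \citet[Section 3.4]{lawlerbook}.
The function $u_A$ is continuous, $g_A(z)-z$ is bounded, and
$\hcap(rA+x)=r^2\hcap(A)$ for $r>0$, $x\in\RR$. If $A\subset A'$ are
obstacles, then so is $A''=g_A(A')$, and
\begin{equation}\label{add}
g_{A'}=g_{A''}\circ g_A,\qquad \hcap(A')=\hcap(A)+\hcap(A'').
\end{equation}
Every point of an obstacle $A$ has height at most $2\sqrt{\hcap(A)}$
\citep[Lemma 1]{lln}. Applied to $A''$, this reads
\begin{equation}\label{height}
u_A(z)\le 2\sqrt{\hcap(A')-\hcap(A)}\qquad\mbox{for }z\in A'.
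\end{equation}
In particular $Y_t\le2\sqrt{a(t)}$, so $a(t)$ is positive for $t>0$
and tends to infinity. By the Carath\'eodory kernel theorem, $a$ is
continuous.

The next lemma is the well-known interior form of the hitting formula
in \citet{virag}; see also \citet{lswrest}.

\begin{lemma}\label{avoid}
Let $A$ be an obstacle and $z\in\HH$. Then
$$
\pr_z(B\mbox{ avoids }A)=u_A(z)/\Im z .
$$
If $z\in H_A$, then given this event the $g_A$-transform of $B$ has
law $\pr_{g_A(z)}$.
\end{lemma}

\begin{proof}
Both sides vanish if $z\notin H_A$. Otherwise let $w=g_A(z)$, let
$\eta$ be the exit time of $H_A$, and let $B'$ be the transform of
$B[0,\eta)$. Let $S_r$ be the first time that $u_A(B)=r$, so that
$Y_{S_r}=r+O(1)$. Let $F\ge0$ be a bounded functional of a path
stopped at some fixed height above $\Im w$. For large $r$, apply
\eqref{htr}, the conformal invariance of Brownian motion, and
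\eqref{htr} again:
\begin{align*}
\ev_z[F(B');\,S_r<\eta]
&=\frac{r+O(1)}{\Im z}\,\W_w[F(B);\,Y\mbox{ hits $r$ before }0]\\
&=\frac{r+O(1)}{r}\,\frac{\Im w}{\Im z}\,\ev_w F(B).
\end{align*}
As $r\to\infty$, the events $\{S_r<\eta\}$ decrease to
$\{\eta=\infty\}$.
\end{proof}

\begin{corollary}\label{cover}
Let $A,A'$ be obstacles. If $A'\setminus A$ is covered by countably
many closed disks with centers on $\RR$ and radii $r_i$, then
$\hcap(A')\le\hcap(A)+\sum r_i^2$.
\end{corollary}

\begin{proof}
By the lemma, $y^2\pr_{iy}(B\mbox{ hits }A)\to\hcap(A)$ as
$y\to\infty$, and likewise for $A'$. The half-disk of radius $r$
about $x$ has the map $z+r^2/(z-x)$, so it is hit with
$\pr_{iy}$-probability at most $r^2/y^2$. Now use the union bound.
\end{proof}

\section{Renewal in the cuttime filtration}\label{s.filtration}

The complement of $G$ is the union of the intervals $(p,q)$ with
rational endpoints for which $B[0,p]$ meets $B[q,\infty)$. Hence $G$
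is a random closed set. The {\bf cuttime filtration} $(\GG_t)$ is the
completed right-continuous filtration generated by
$(B|_{[0,t]},\,G\cap[0,t])$.

We first exclude two degenerate situations. Recall that immediately
after a stopping time $S$, planar Brownian motion makes arbitrarily
small loops that surround $B_S$. By local absolute continuity, the
same holds for the excursion if $S>0$, and for a Brownian bridge
conditioned to stay in $\HH$ if $S$ precedes its terminal time. Part
(i) below goes back to \citet{bl}.

\begin{lemma}\label{regular}
Almost surely the following hold.

{\rm(i)} If $t\in G$, then $B_t$ is visited only at time $t$.

{\rm(ii)} If $t\le t'$, $a(t)=a(t')$ and
$B[0,t)\cap B(t',\infty)=\emptyset$, then $t=t'$, so $t\in G$.
\end{lemma}

\begin{proof}
(i) This is clear for $t=0$. Suppose that $t\in G$ is positive and
$B_v=B_t$ with $v\ne t$. There are rationals $0<p<t<q$ with
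$v\notin[p,q]$, so we may regard $p,q$ as fixed. Given the path
outside $(p,q)$, the piece on $[p,q]$ is a Brownian bridge
conditioned to stay in $\HH$.

If $v>q$, then $t$ is the first time that this bridge hits the given
set $B[q,\infty)$. The small loops after this stopping time meet the
connected set $B[0,t)$, which contradicts $t\in G$. If $v<p$, then
$t$ is the first time that the reversed bridge hits $B[0,p]$. The
small loops just before $t$ meet $B(t,\infty)$, again a
contradiction.

(ii) Suppose that $t<t'$. Then $a(t)=a(t')>0$, so $t>0$. By
\eqref{height}, $B[t,t']$ does not enter $H_t$. Pick a rational
$q\in(t,t')$, so that $H_q=H_t$. The stopping time
$S=\inf\{r\ge q:B_r\in H_q\}$ satisfies $S\ge t'$ and
$B_S\in\HH\cap\partial H_t\subset B[0,t]$. The small loops after $S$
meet $B[0,t)$, contrary to assumption.
\end{proof}

Let $t\in G$. By (i), the unbounded connected set $B(t,\infty)$
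misses $B[0,t]$, so it lies in $H_t$. Thus $a(t')>a(t)$ for all
$t'>t$, by \eqref{height}. It follows that $R$ is closed and that
$a:G\to R$ is an increasing homeomorphism. Its inverse is given by
the $\FF$-stopping times
$$
T_s=\inf\{t:a(t)>s\}.
$$

Part (i) also shows that the conformal shift is well defined. Write
$g=g_{B[0,t]}$. As $\RR\cup B[0,t]$ is locally connected, $g^{-1}$
extends continuously to $\RR$ \citep[Chapter 2]{pommerenke}. Suppose
it sends two reals $x<x'$ to $B_t$. Then it sends the semicircle
joining them to a Jordan curve. The connected set $\RR\cup B[0,t)$
misses this curve, so it lies outside. The inside is therefore the
image of the half-disk, and $g^{-1}=B_t$ on all of $[x,x']$, which is
impossible. So $g$ has a real limit $w_t$ at $B_t$, and $f_t=g-w_t$
depends on $B|_{[0,t]}$ only. We use this formula for all $t$,
putting $w_t=0$ if there is no such limit.

\begin{proposition}[Renewal at cuttimes]\label{renewal}
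Let $\tau$ be a $\GG$-stopping time with values in $G\cup\{\infty\}$.
Given $\tau<\infty$, the $f_\tau$-transform $B^\tau$ of
$B[\tau,\infty)$ has law $\pr$ and is independent of $\GG_\tau$.
\end{proposition}

\begin{proof}
It is enough to find the law of $B^\tau$. Independence then follows
by changing $\tau$ to $\infty$ outside an arbitrary event of
$\GG_\tau$.

Fix $t>0$. Define the set of cuttimes of the stopped path, and the
earliest time whose position is visited from $t$ on:
$$
\hat G=\{r\le t: B[0,r)\cap B(r,t]=\emptyset\},\qquad
\eta=\min\{r:B_r\in B[t,\infty)\}\le t.
$$
The sets $G$ and $\hat G$ agree on $[0,\eta)$. Moreover $G$ has no
point in $[\eta,t)$; for the point $\eta$ itself this is Lemma
\ref{regular}(i).

For rational $q$, the event $\{\tau<q\}$ is a.s.\ equal to
$\{(B|_{[0,q]},G\cap[0,q])\in\mathcal A_q\}$ for some measurable set
$\mathcal A_q$. So a.s.
$$
\tau=\inf\{q\in\QQ_+:(B|_{[0,q]},\,G\cap[0,q])\in\mathcal A_q\}.
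$$
Define $\hat\tau$ by the same formula, with $\hat G$ in place of $G$
and with $q<t$. It is $\FF_t$-measurable. The conditions in the two
formulas agree for $q<\eta$, so $\tau\wedge\eta=\hat\tau\wedge\eta$.
Since $\tau\notin[\eta,t)$, we get
\begin{equation}\label{key}
\{\tau<t\}=\{\hat\tau<\eta\}
=\{\hat\tau<t\}\cap\{B[t,\infty)\mbox{ avoids }B[0,\hat\tau]\},
\end{equation}
and $\tau=\hat\tau$ on this event. Now use the Markov property at
time $t$ and Lemma \ref{avoid}. They show that, given $\FF_t$ and the
event \eqref{key}, the $f_\tau$-transform of $B[t,\infty)$ is an
excursion from $f_\tau(B_t)$. Under this conditioning $\tau$ is
known, so we may condition further on $\tau\ge t-2^{-n}$.

Let $t_n$ be the first multiple of $2^{-n}$ strictly after $\tau$,
and let $B^{(n)}$ be the $f_\tau$-transform of $B[t_n,\infty)$. Sum
over the possible values of $t_n$. We find that, given $\tau<\infty$
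and $z_n=f_\tau(B_{t_n})$, the path $B^{(n)}$ has law $\pr_{z_n}$.

An excursion needs mean time at most $1/3$ to reach $\{\Im z\ge1\}$,
since $Y_t^2-3t$ is a martingale. Applying this to $B^{(n)}$ and
using monotone convergence, we see that the clock
$\int_\tau|f_\tau'(B_r)|^2dr$ converges at $\tau$. Hence $B^\tau$ is
well defined, and $B^{(n)}=B^\tau(\eps_n+\cdot)$ with $\eps_n\to0$.
So $B^{(n)}\to B^\tau$ locally uniformly. As $z_n\to0$, the limit has
law $\pr$.
\end{proof}

\section{The probability of a cuttime}\label{s.window}

For integers $k\ge0$ let $A_k=B[0,T_k]$, an obstacle of capacity $k$.
Consider the events
$$
C_k=\{B[T_{k+1},\infty)\mbox{ avoids }A_k\},
$$
which we think of as approximate cuttimes. Note that $\pr(C_0)=1$.

\begin{lemma}\label{upper}
For $0\le j<k$ we have $\pr(C_k\,|\,C_j)\le4/\sqrt{k-j}$.
\end{lemma}

\begin{proof}
Condition on $\FF_{T_{j+1}}$ and on $C_j$, and apply $g_{A_j}$. The
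past $A_{j+1}$ becomes a known obstacle $K$ of capacity $1$. By Lemma
\ref{avoid}, the future becomes an excursion $B'$ from a point
$z\in K\cap\HH$. By \eqref{add}, the times $T_k$ and $T_{k+1}$ become
the first times $S$ and $T$ at which $\hcap(K\cup B'[0,\cdot])$
exceeds $k-j$ and $k-j+1$.

The event $C_k$ now says that $B'[T,\infty)$ avoids
$A=K\cup B'[0,S]$. By \eqref{height} we have $u_A(B'_T)\le2$. So by
Lemma \ref{avoid} and \eqref{htr}, the conditional probability of
$C_k$ is at most
$$
\ev_z[2/Y_T]=2\,\W_z(T<\zeta)/\Im z.
$$
By Corollary \ref{cover}, a path that adds capacity $k-j$ to $K$ must
reach distance $r=\sqrt{k-j}$ from $\Re z$. If $\Im z<r$, Brownian
motion does this before $\zeta$ with probability
$\frac4\pi\arctan(\Im z/r)$, the harmonic measure of the semicircle
in the half-disk. Hence $\W_z(T<\zeta)\le2\,\Im z/r$, a bound that is
trivial if $\Im z\ge r$.
\end{proof}

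For the matching lower bound we have to show that Brownian motion
cannot gain capacity while staying low in the uniformized picture.

\begin{lemma}\label{growth}
Let $A$ be an obstacle and $z\in A\cap\HH$. Let $T\le\zeta$ be a
stopping time such that $u_A(B)$ is bounded by a constant on $[0,T]$.
Then
$$
\W_z[\hcap(A\cup B[0,T])-\hcap(A)]\le32\,\W_z[u_A(B_T)^2].
$$
\end{lemma}

\begin{proof}
Write $g=g_A$ and $u=u_A$. The set $g(B[0,T])$ is a countable union
of curves $e$, one for each maximal subinterval of $[0,T]$ on which
$u(B)>0$. The closure of each $e$ meets $\RR$, so $e$ lies in a
closed disk of radius $\operatorname{diam}e$ centered on $\RR$. By
\eqref{add} and Corollary \ref{cover}, the gain in capacity is at
most $\sum_e(\operatorname{diam}e)^2$.

Fix $\delta>0$, put $\rho_0=0$, and for $i\ge1$ let
$$
\sigma_i=T\wedge\inf\{t\ge\rho_{i-1}:u(B_t)=\delta\},\qquad
\rho_i=T\wedge\inf\{t\ge\sigma_i:u(B_t)=0\}.
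$$
Let $d_i$ be the diameter of $g(B[\sigma_i,\rho_i))$. On this time
interval both coordinates of $g(B)$ are local martingales, each with
total quadratic variation
$\theta_i=\int_{\sigma_i}^{\rho_i}|g'(B_t)|^2dt$, and the second
coordinate $u(B)$ is bounded. The diameter is at most twice the
maximal displacement. So Doob's $L^2$ inequality and optional
stopping give
$$
\W_z[d_i^2]\le 32\,\W_z[\theta_i]
=32\,\W_z[u(B_{\rho_i})^2-u(B_{\sigma_i})^2].
$$
The last difference can be positive only if $\sigma_i<\rho_i=T$. This
happens for at most one $i$, and then the difference is at most
$u(B_T)^2$. Summing over $i\le n$ and letting $n\to\infty$, we get
$\W_z[\sum_i d_i^2]\le32\,\W_z[u(B_T)^2]$. Finally, $\sum_i d_i^2$
increases to $\sum_e(\operatorname{diam}e)^2$ as $\delta\downarrow0$.
\end{proof}

\begin{corollary}\label{lower}
For $k\ge1$ we have $\pr(C_k)\ge1/(128\sqrt{k+1})$.
\end{corollary}

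\begin{proof}
Condition on $\FF_{T_k}$, and put $z=B_{T_k}$ and $u=u_{A_k}$. For a
path from $z$, let $T$ be the first time at which the capacity it has
added to $A_k$ exceeds $1$. By \eqref{height}, $u(B)\le2$ up to time
$T\wedge\zeta$. Also $u(B_\zeta)=0$. So Lemma \ref{growth} gives
$$
\W_z(T<\zeta)\le32\,\W_z[u(B_{T\wedge\zeta})^2]
\le64\,\W_z[u(B_T);\,T<\zeta].
$$
By \eqref{htr}, this says that
$\ev_z[1/Y_T]\le64\,\ev_z[u(B_T)/Y_T]$. The last expectation is
$\pr(C_k\,|\,\FF_{T_k})$ by Lemma \ref{avoid}, while
$Y_T\le2\sqrt{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
If a cuttime $t$ has $a(t)\in[m,m+1]$, then $T_m\le t\le T_{m+1}$,
and $C_m$ holds by Lemma \ref{regular}(i). So the upper bound is
Lemma \ref{upper} with $j=0$.

For the lower bound fix $n\ge1$, and let $N$ count the integers
$k\in[mn,(m+1)n)$ for which $C_k$ occurs. Corollary \ref{lower} and
Lemma \ref{upper} give
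$$
\ev N\ge\frac{\sqrt n}{128\sqrt{m+1}},\qquad
\ev N^2\le\Big(1+2\sum_{i=1}^{n}\frac4{\sqrt i}\Big)\ev N
\le17\sqrt n\;\ev N .
$$
Hence $\pr(N>0)\ge(\ev N)^2/\ev N^2\ge c/\sqrt m$, with an absolute
constant $c$. By scaling, $\pr(N>0)$ is also the probability that
$$
B[0,T_{k/n}]\cap B[T_{(k+1)/n},\infty)=\emptyset
\quad\mbox{for some integer }k\in[mn,(m+1)n).
$$
So with probability at least $c/\sqrt m$ this happens for infinitely
many $n$. In that case, pass to a subsequence along which the two
times $T_{k/n}$ and $T_{(k+1)/n}$ converge, say to $t\le t'$. Then
$a(t)=a(t')\in[m,m+1]$, and $B[0,t)$ misses $B(t',\infty)$. By Lemma
\ref{regular}(ii), $t$ is a cuttime.
\end{proof}

\section{The local time and the bead index}\label{s.local}

We use two classical results. For the first, see \citet{kingman} and
\citet[Sections 2.1 and 3.1]{bertoin}.

\begin{fact}\label{regen}
Let $R\subset[0,\infty)$ be a random closed set, adapted to a
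complete right-continuous filtration. Assume that $R$ contains $0$,
is unbounded, has no isolated points, and has the same law as $rR$
for all $r>0$. Assume also that for each stopping time $S$ with
values in $R\cup\{\infty\}$, given $S<\infty$, the set
$(R-S)\cap[0,\infty)$ is a copy of $R$ independent of the past at
$S$. Then either $R=[0,\infty)$ a.s., or $R$ is the closed range of a
stable subordinator of some index $\alpha\in(0,1)$. In the second
case
\begin{equation}\label{arcsine}
\pr(R\cap[x,y]=\emptyset)=\frac{\sin\pi\alpha}{\pi}
\int_0^{x/y}v^{\alpha-1}(1-v)^{-\alpha}\,dv,\qquad 0<x<y.
\end{equation}
\end{fact}

\begin{fact}[\citealp{ito}]\label{itofact}
Let $(\beta_\lambda,\,\lambda>0)$ be a point process whose state
space is a countable union of measurable sets, each visited finitely
often in bounded intervals. Suppose that for each $\lambda$ the
process $(\beta_{\lambda+\mu},\,\mu>0)$ has the law of $\beta$ and is
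independent of $(\beta_\mu,\,\mu\le\lambda)$. Then $\beta$ is a
Poisson point process, with intensity $d\lambda$ times a
$\sigma$-finite measure.
\end{fact}

\begin{proof}[Proof of Theorems \ref{ppp} and \ref{stable}]
We start with a deterministic remark. Let $\tau\in G$. Since
$B[0,\tau]$ misses $B(\tau,\infty)$, the cuttimes of $B^\tau$
correspond to the cuttimes of $B$ from $\tau$ on. By \eqref{add},
capacities at corresponding times differ by $a(\tau)$, and the
conformal shifts compose. So the shifted beads of $B^\tau$ are
exactly the shifted beads of $B$ after $\tau$.

\medskip
{\bf The set $R$.} By scaling, each of $\inf(R\setminus\{0\})$ and
$\sup R$ is a.s.\ either $0$ or $\infty$. By Proposition
\ref{window}, the infimum is $0$ with positive probability. This
event belongs to $\GG_0$, which is trivial by Proposition
\ref{renewal} with $\tau=0$. So a.s.\ $0$ is not isolated in $R$, and
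$R$ is unbounded. Renewal at the first cuttime after each rational
now shows that $G$, and hence $R$, has no isolated points.

The set $R$ is adapted to the filtration $(\GG_{T_s})$. Let $S$ be a
stopping time of this filtration with values in $R\cup\{\infty\}$.
Then $T_S$ is a $\GG$-stopping time with values in $G\cup\{\infty\}$,
and the past at $S$ is contained in $\GG_{T_S}$. Thus Proposition
\ref{renewal} and the remark give the last assumption of Fact
\ref{regen}.

Proposition \ref{window} rules out $R=[0,\infty)$. By
\eqref{arcsine}, the probability that $R$ meets $[m,m+1]$ is of order
$m^{\alpha-1}$. Comparing with Proposition \ref{window}, we get
$\alpha=1/2$.

\medskip
{\bf The local time.} Let $(a_\lambda)$ be the subordinator with
closed range $R$, normalized so that jumps larger than $\eps$ come at
rate $\eps^{-1/2}$. Put
$$
\tau_\lambda=T_{a_\lambda},\qquad
L(t)=\inf\{\lambda:\tau_\lambda>t\}.
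$$
Since $a:G\to R$ is an increasing homeomorphism, $(\tau_\lambda)$ is
strictly increasing and right-continuous, has closed range $G$, and
jumps exactly over the beads. So $L$ is continuous, increases exactly
on $G$, and takes different values on different beads. Its
right-continuous inverse is $\tau_\lambda$, and
$a(\tau_\lambda)=a_\lambda$. This gives Theorem \ref{stable}.

\medskip
{\bf The point process.} Let $N_\eps(t)$ count the beads completed by
time $t$ over which $a$ grows by more than $\eps$. The law of large
numbers for the jumps of $(a_\lambda)$ shows that a.s.
$$
L(t)=\lim_{\eps\to0}\sqrt\eps\,N_\eps(t)\qquad\mbox{for all }t.
$$
Hence $L$ is $\GG$-adapted, and each $\tau_\lambda$ is a
$\GG$-stopping time in $G$. The formula and the remark also show that
the bead process of $B^{\tau_\lambda}$ is
$(\beta_{\lambda+\mu},\,\mu>0)$. By Proposition \ref{renewal}, this
process has the law of $\beta$ and is independent of
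$\GG_{\tau_\lambda}$, hence of $(\beta_\mu,\,\mu\le\lambda)$. Shifted
beads of capacity more than $1/n$ occur finitely often in bounded
intervals. So Fact \ref{itofact} gives Theorem \ref{ppp}.
\end{proof}

\section{The lifetime of beads}\label{s.lifetime}

So far it has not mattered whether the clock of a shifted bead
converges at its starting point, since time can be measured from the
other end. \citet{virag} showed that it does converge, so that
shifted beads are paths on compact time intervals. For completeness
we give a direct proof, which covers all the maps $g_A$ at once. The
occupation bound \eqref{occ} is of a classical type; compare
\citet{pt}.

\begin{proposition}[Finite lifetime]
Almost surely, for every $t<\infty$ and every obstacle $A$,
$$
\int_0^t|g_A'(B_r)|^2\,\one(B_r\in H_A)\,dr<\infty.
$$
\end{proposition}

\begin{proof}
By \eqref{htr}, the Green function of the excursion from $z\in\HH$ is
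$$
\frac{\Im w}{2\pi\Im z}\log\Big(1+\frac{4\,\Im z\,\Im w}{|z-w|^2}\Big)
\le c\log\Big(2+\frac{\Im w}{|z-w|}\Big);
$$
for the inequality, treat $\Im w\le2\Im z$ and $\Im w>2\Im z$
separately. So from any starting point, the mean time spent in a
dyadic square of side $2^{-n}$ within a fixed bounded set is at most
$cn4^{-n}$. By Markov's inequality and the strong Markov property,
this time exceeds $3n\cdot2cn4^{-n}$ with probability at most
$2^{-3n}$. There are $O(4^n)$ such squares. By the Borel--Cantelli
lemma, the occupation measure $\mu$ of $B[0,t]$ satisfies
\begin{equation}\label{occ}
\mu(D)\le Mr^2\log^2(2+1/r)\qquad
\mbox{for every disk $D$ of radius }r,
\end{equation}
with a finite random $M$.

The rest is deterministic. Let $d(z)$ be the distance from $z$ to
$\partial H_A$. Bound $|g_A'(z)|^2$ by its average over the disk
$|w-z|<d(z)/2$. On this disk $|w-z|<d(w)$ and $d(w)<2d(z)$. So
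Fubini's theorem and \eqref{occ} give
$$
\int_{H_A}|g_A'|^2\,d\mu
\le cM\int_U|g_A'(w)|^2\log^2(2+1/d(w))\,d^2w
$$
for a bounded open set $U\subset H_A$. By the Beurling estimate
\citep[Section 3.8]{lawlerbook}, Brownian motion from $w$ travels
distance $1$ inside $H_A$ with probability at most $c\sqrt{d(w)}$.
Hence $u_A\le c'\sqrt d$ on $U$. After the substitution $\xi=g_A(w)$,
the last integral is at most a constant times the integral of
$\log^2(2+1/\Im\xi)$ over a bounded subset of $\HH$, which is finite.
\end{proof}

\section{The exponent}\label{s.exponent}

It remains to pass from capacity to time, which we do as in
\citet{virag}.

\begin{proof}[Proof of Theorem \ref{exponent}]
By \eqref{height} and Corollary \ref{cover},
$$
\tfrac14\max_{[0,1]}Y^2\le a(1)\le\max_{[0,1]}|B|^2 .
$$
The usual small ball and tail bounds for Brownian motion give
$\pr(a(1)\notin(1/s,s))\le c'e^{-cs}$ for $s>1$. The same holds for
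$a(t)/t$, by scaling. Take $t$ large and $s=\log^2t$. Outside an
event of probability $O(1/t)$ we then have
$$
R\cap[1/s,ts]=\emptyset\ \Longrightarrow\ G\cap(1,t)=\emptyset\
\Longrightarrow\ R\cap[s,t/s]=\emptyset .
$$
By \eqref{arcsine} with $\alpha=1/2$, the first event has probability
$\frac2\pi\arcsin(1/(s\sqrt t))$ and the last has probability
$\frac2\pi\arcsin(s/\sqrt t)$. Both are $t^{-1/2+o(1)}$.
\end{proof}

\subsection*{Open questions}

\begin{question}\rm
The last proof loses a power of $\log t$. Does
$\sqrt t\;\pr(G\cap(1,t)=\emptyset)$ converge to a positive limit?
\end{question}

\begin{question}\rm
Section \ref{s.window} suggests that, given the past of the path
alone, local time accrues at a rate proportional to $da/Y$. Is there
a constant $c$ so that
$\ev\int\phi_t\,dL(t)=c\,\ev\int\phi_t\,Y_t^{-1}da(t)$ for all
$\FF$-predictable $\phi\ge0$?
\end{question}

\end{document}
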